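# The zero-range limit of four-body spectra in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two or three trapped atoms with infinite scattering length keep a discrete spectrum when the interaction range $r_0$ goes to zero. We show that four atoms subject to the Efimov effect do not. In each sector of natural parity, the low-energy level density grows as $\frac{s_0}{2\pi\hbar\omega}\ln(\beta/r_0)$, where $\beta$ is the oscillator length. From Sobolev's counting law for trimers, we prove this as a lower bound in every fixed energy window, however narrow, for all but a vanishing fraction of trap frequencies. With the standard universal 3-body spectrum as input, we also prove the matching upper bound for wide windows. The levels then fill the real line for almost every 3-body parameter. Nothing is assumed about atom–trimer scattering.

**Résumé.** *La limite de portée nulle des spectres à quatre corps dans un piège harmonique.* Nous montrons que quatre atomes piégés soumis à l'effet Efimov n'ont pas de spectre discret dans la limite de portée nulle. Si l'on admet l'universalité à trois corps, la densité de niveaux diverge logarithmiquement et les niveaux remplissent la droite réelle pour presque tout paramètre à trois corps.

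*Mots-clés :* Effet Efimov ; Densité de niveaux ; Piège harmonique

## 1. Introduction

When the scattering length of two atoms greatly exceeds the range $r_0$ of their interaction, low-energy observables become insensitive to the shape of the potential [1]. For three bosons in the unitary limit, the result is Efimov's tower of trimers [2], with binding energies

$$B_n/B_{n+1}\to e^{2\pi/s_0},\qquad s_0\approx1.00624. \tag{1}$$

One 3-body parameter fixes the position of the tower [3]. The trimers were first detected through losses in a caesium gas [4]. Each is accompanied by two tetramers [5,6], which have also been observed [7].

A harmonic trap adds the length $\beta=\sqrt{\hbar/m\omega}$. The zero-range problem was solved for two atoms by Busch et al. [8], and for three by Jonsell et al. [9] and by Werner and Castin [10]. In both cases a bounded energy window contains finitely many levels.

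For four atoms the existing results are numerical. Tölle, Hammer and Metsch [11] used the effective theory of Ref. [12] and extrapolated the levels in the cutoff. They saw no trace of Eq. (1) and asked how it reappears as the trap widens. They later treated up to six bosons with an extrapolation to zero range [13]. Thøgersen et al. [14] used a basis without cluster states. Blume, Sze and Bohn [15] classified the four-boson levels with a 3-body repulsion that removes deep trimers. We know of no analytic treatment of the limit $r_0/\beta\to0$.

In this work we analyse that limit. The fourth atom can carry the binding energy of any trimer as oscillation energy, so arbitrarily deep trimers produce ladders of levels at total energies of order $\hbar\omega$. Such ladders are familiar from trapped atom–dimer systems [16]. The difficulty here is that, at fixed angular momentum, the atom hits the trimer in every half period. A diverging number of ladders is therefore coupled by unknown 4-body amplitudes. We show that these amplitudes drop out of the leading level density,

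$$\frac{dN}{dE}\simeq\frac{s_0}{2\pi\hbar\omega}\,\ln\frac{\beta}{r_0}, \tag{2}$$

and that they cannot keep gaps open.

Section 2 defines the theory, and Sec. 3 collects what we need about three atoms. In Sec. 4 we state Eq. (2) precisely, prove it, and extend the divergence to more bosons. Section 5 gives our conclusions.

## 2. Effective theory for trapped atoms

We regularise with potentials of finite range and set $\hbar=m=r_0=1$. In orthonormal Jacobi coordinates with hyperradius $R$, the relative motion of $A$ atoms is governed by

$$H_A(\omega)=h_A+\tfrac12\omega^2R^2,\qquad h_A=-\tfrac12\nabla^2+\sum V_{ij}+\sum W_{ijk}. \tag{3}$$

The potentials are real, bounded, and invariant under rotations, reflections and permutations. They are $O(r^{-\sigma})$ with $\sigma>3$, where $r$ is the size of the pair or triple. The case $W=0$ is allowed. We work in the unitary limit: $h_2\ge0$ has a zero-energy resonance. Since $\omega=(r_0/\beta)^2$, the limit $\omega\to0$ describes both a widening trap and the removal of the regulator.

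For $A=4$ we fix $L$, $L_z$ and the parity $(-1)^L$, for example $L^P=0^+$. We treat both systems of Ref. [11]: four identical bosons, and wave functions that are only required to be antisymmetric in atoms 1 and 2.

Let $n_-(q)$ be the largest dimension of a subspace on which a quadratic form $q$ is negative. In the chosen sector, the number of levels below $E$ is $N(E,\omega)=n_-(H_4(\omega)-E)$. For a window $I=[e_1,e_2)$ we put

$$\mathcal N(I,\omega)=N(e_2\omega,\omega)-N(e_1\omega,\omega).$$

Constants $C$ may change from line to line and never depend on $\omega$.

### 2.1. Two bodies

The operator $H_2(\omega)$ is nonnegative and has at most $C_K$ levels below $K\omega$, uniformly for $\omega\le1$.

In the s-wave, impose a Dirichlet condition at a fixed large radius. This changes the count by at most one. The interior contributes at most $C_K$ levels. In the exterior, Hardy's inequality bounds $V$ by half the kinetic energy, which leaves an oscillator. A higher partial wave $l$ has no more levels than the s-wave. Since $h_2\ge0$, it also lies above $\sqrt{l(l+1)}\,\omega$, so only finitely many $l$ contribute.

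### 2.2. Three and four bodies

For a partition of unity $\sum J_\alpha^2=1$, every Schrödinger form obeys the localisation formula [17]

$$q(\psi)=\sum_\alpha q(J_\alpha\psi)-\tfrac12\int\sum_\alpha|\nabla J_\alpha|^2|\psi|^2. \tag{4}$$

For three atoms with coordinates $x\in\mathbb R^6$, cover $|x|\ge1$ by cones in which at most one pair is close. Then Eq. (4) and $h_2\ge0$ give

$$h_3\ge-C_0/(1+x^2). \tag{5}$$

For four atoms, let $x^{(i)}\in\mathbb R^6$ describe the triple without atom $i$. Let $y^{(i)}\in\mathbb R^3$ be $\sqrt{3/4}$ times the position of atom $i$ relative to the centre of that triple. For $k\ne i$ one has $|y^{(k)}|\le|x^{(i)}|+|y^{(i)}|/3$. The four cones $|x^{(i)}|\le|y^{(i)}|/2$ therefore meet only at the origin. The function

$$\rho=\max_k|y^{(k)}|$$

equals $|y^{(i)}|$ in cone $i$. It satisfies $|\nabla\rho|\le1$ and $\rho\le R\le\sqrt3\rho$.

We choose a partition of unity that is homogeneous of degree zero. Four of its members, $J_i$, depend only on $|x^{(i)}|/|y^{(i)}|$. They equal 1 when this ratio is below $1/4$ and vanish when it is above $1/2$. On the support of each other member, at most two disjoint pairs are close. The localisation error and all interactions between different clusters are bounded by $C/R^2$.

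## 3. Results for the 3-body sector

### 3.1. Spectral input

Let $Q_z$ project on all trimers of $h_3$ with binding energy greater than $z$, and let $N_3(z)$ be its rank. Let $M(z)$ count those that are totally symmetric with $L^P=0^+$. We distinguish two levels of input.

**(A) Counting law.** As $z\to0$, both $N_3(z)$ and $M(z)$ equal $\frac{s_0}{2\pi}\ln(1/z)\,(1+o(1))$.

For $W=0$ and $V\le0$ this is Sobolev's theorem [18]; see also Ref. [19]. His reduction to a convolution operator respects rotations and permutations, and for equal masses only the symmetric s-wave contributes to the coefficient. This gives the statement for $M$.

**(B) Three-body universality.** All but finitely many trimers are symmetric $0^+$ states, and these obey Eq. (1). For each $K$, the number of levels of $H_3(\omega)$ in $[-K\omega,K\omega]$ stays bounded as $\omega\to0$.

These are the standard results of Refs. [2,10], on which Ref. [11] also rests, and they imply (A). They were derived in the zero-range theory. We know of no published mathematical proof for general finite-range potentials (see Ref. [20]), so we indicate every use of (B).

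### 3.2. Size of the trimers

A normalised trimer $\phi$ with binding energy $B$ satisfies

$$\big\|e^{\sqrt B|x|}\phi\big\|\le C, \tag{6}$$

with $C$ independent of the trimer. This follows from Agmon's method [21]. Take $g=\zeta(\sqrt B|x|)\,e^{\sqrt B\min(|x|,r)}$, where $\zeta$ rises from 0 to 1 between $\sqrt{8C_0}$ and $\sqrt{8C_0}+1$. Then Eq. (5) gives

$$\tfrac78B\|g\phi\|^2\le\langle g\phi,(h_3+B)g\phi\rangle=\tfrac12\|\phi\nabla g\|^2\le\tfrac34B\|g\phi\|^2+CB,$$

and we let $r\to\infty$. Since the potentials are bounded, the Schrödinger equation gives the same bound for $\nabla\phi$.

Under (B) there are two consequences. First, summing Eq. (6) over the geometric tower gives

$$\|\,|x|Q_z\|^2\le C/z. \tag{7}$$

Second, on the range of $1-Q_\omega$, uniformly for $\omega\le1$,

$$H_3(\omega)\ge-\omega,\qquad n_-(H_3(\omega)-K\omega)\le C_K. \tag{8}$$

The first bound is immediate. For the second, let $g_2$ range over an $m$-dimensional negative subspace and $g_1$ over the range of $Q_\omega$. For $g=g_1+g_2$,

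$$\langle g,H_3g\rangle\le\omega^2\|xg_1\|^2+2\langle g_2,H_3g_2\rangle-\langle g_2,h_3g_2\rangle\le(C+2K+1)\,\omega\|g\|^2.$$

So $H_3(\omega)$ has at least $N_3(\omega)+m$ levels up to this energy. At most $N_3(\omega)$ of them lie below $-\omega$, because $H_3\ge h_3$. Hence (B) bounds $m$.

## 4. Results for the 4-body sector

### 4.1. Level density

Write $M=M(\omega)\simeq(s_0/\pi)\ln(\beta/r_0)$. Let $\langle\cdot\rangle_\Omega$ be the uniform average over $1/\omega\in[1/\Omega,2/\Omega]$, and let $t_+=\max(t,0)$.

**Theorem.** *Fix $K$ and consider windows $I\subset[-K,K)$. Under (A):*

*(i) If $|I|>2m$ with $m$ a nonnegative integer, then $\mathcal N(I,\omega)\ge(m-o(1))M$ as $\omega\to0$.*

*(ii) For every $p\ge2$, uniformly in $I$ as $\Omega\to0$,*

$$\Big\langle\big(\tfrac12|I|M-\mathcal N(I,\omega)\big)_+^p\Big\rangle_\Omega^{1/p}=o(M). \tag{9}$$

*Under (B), in addition:*

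*(iii) The right side of Eq. (9) is $O(\sqrt M)$. For almost every $\tau>0$ and every $\varepsilon>0$, the frequencies $\omega_n=B_n/\tau$ satisfy*

$$\mathcal N(I,\omega_n)\ge\tfrac12|I|M-M^{1/2+\varepsilon}$$

*for all $I$ once $n$ is large.*

*(iv) For all sufficiently small $\omega$, $\mathcal N(I,\omega)\le(\frac12|I|+C)M$, with $C$ independent of $I$ and $K$.*

Part (i) excludes a discrete limiting spectrum of finite multiplicity along any sequence of frequencies. Part (ii) implies that the largest gap in $[-K,K)$ tends to zero in measure. Parts (i) and (iv) show that the coefficient in Eq. (2) is exact for wide windows.

Along the sequence in (iii), one free trimer keeps the binding energy $\tau\hbar\omega$. This is the zero-range limit at fixed 3-body parameter. The spectrum in units of $\hbar\omega$ then converges to the whole real line, with gaps $O(M^{-1/2+\varepsilon})$.

### 4.2. Atom–trimer channels

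In Secs. 4.2–4.4, constants may depend on $K$ and $p$. Fix a small $\omega_0$, put $\Lambda=\ln(1/\omega_0)$ and $\beta_0=\omega_0^{-1/2}$, and define

$$y_0=\Lambda^2\beta_0,\qquad R_*=\Lambda^9\beta_0,\qquad B_*=\Lambda^{16}\omega_0,\qquad\Delta=\Lambda^{-20}/\omega_0.$$

We let $\omega$ range over the short interval

$$1/\omega_0-\Delta\le1/\omega\le1/\omega_0. \tag{10}$$

All energies satisfy $|E|\le(K+1)\omega_0$. We write $\eta$ for errors of size $C\Lambda^{-2}\omega_0$.

A *channel* is a quadruple $\Phi_c=(\Phi_c^{(i)})_{i=1}^4$ with the symmetry of our sector. Its component $\Phi_c^{(i)}(x^{(i)},\hat y^{(i)})$ couples trimers of binding energy $B_c$ to spherical harmonics of degree $l_c$. We choose an orthonormal basis of channels.

Each symmetric $0^+$ trimer gives exactly one channel. For bosons it is the sum over the four spectators, and for the fermionic system it is the difference of spectators 1 and 2. Any other trimer state gives at most four channels. The number $M_*$ of channels with $B_c>B_*$ is thus $M+o(M)$ under (A), and $M+O(\ln M)$ under (B). A trimer multiplet has at most $N_3(B_*)$ members, so $l_c\le C\Lambda$.

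We truncate these trimers. Let $\chi(|x|)$ fall smoothly from 1 to 0 between $\beta_0/2$ and $\beta_0$, and put

$$\tilde\phi=\chi\,(Q_{B_*}\chi^2Q_{B_*})^{-1/2}\phi.$$

This map is isometric and respects all symmetries. By Eq. (6) and $\sqrt{B_*}\beta_0=\Lambda^8$, both $\|\tilde\phi-\phi\|$ and $\|(h_3+B)\tilde\phi\|$ are smaller than any power of $\omega_0$. Also $\omega^2\|x^2\tilde\phi\|\le C\Lambda^{-16}\omega_0$. On functions orthogonal to all $\tilde\phi$, it follows that $h_3\ge-2B_*$.

The cylinders $Z_i=\{|x^{(i)}|\le\beta_0,\ |y^{(i)}|\ge y_0\}$ are disjoint, and $J_i=1$ on $Z_i$. Define $\psi_{\rm out}$ by projecting $\psi$ on the truncated trimers in each cylinder, and set it to zero elsewhere. Writing $y=|y^{(i)}|$, symmetry gives

$$\psi_{\rm out}=\sum_c\tilde\Phi_c^{(i)}\,u_c(y)/y\quad\text{on }Z_i.$$

Put $\psi_{\rm in}=\psi-\psi_{\rm out}$. Then $\|\psi\|^2=\|\psi_{\rm in}\|^2+\sum\|u_c\|^2$. The two parts are linked only by continuity at $y_0$, which we write as $u_c(y_0)=\gamma_c\psi_{\rm in}$.

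The form $q_\omega$ of $H_4(\omega)$ splits as

$$q_\omega(\psi)=a_\omega(\psi_{\rm in})+\sum_cb_c(u_c)+O(\eta)\|\psi\|^2, \tag{11}$$

where

$$b_c(u)=\int_{y_0}^\infty\Big[\tfrac12|u'|^2+\big(\tfrac12\omega^2y^2-B_c\big)|u|^2\Big]dy,\qquad a_\omega(g)=q_\omega(g)+\sum_c\frac{|\gamma_cg|^2}{2y_0}.$$

Gradients in $a_\omega$ are taken away from the bases of the cylinders.

To verify Eq. (11), note that the projection commutes with $\nabla_y$ and $y^2$, so these give no cross terms. The boundary term in $a_\omega$ comes from substituting $u_c/y$. The operator $h_3+\frac12\omega^2x^2$ acts on the $O(\Lambda)$ truncated trimers as $-B_c$, up to $O(\Lambda^{-15}\omega_0)$ in norm. Interactions with the spectator are $O(y_0^{-\sigma})$, and the centrifugal term is $O(\Lambda^2/y_0^2)$. Each of these errors is $O(\eta)$.

We next remove the $\omega$-dependence of the inner form. Define $N'(E)=n_-(a_{\omega_0}+\sum b_c-E)$, where the $b_c$ retain the frequency $\omega$. We claim

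$$N'(E-\eta)\le N(E,\omega)\le N'(E+\eta). \tag{12}$$

The right inequality follows from Eq. (11) and $a_\omega\ge a_{\omega_0}$.

For the left one, first take an inner function $g$ supported in $\rho\ge R_*$. Each $J_ig$ is orthogonal to the truncated trimers. The partition of Sec. 2.2 therefore gives

$$a_{\omega_0}(g)\ge\big(\tfrac12\omega_0^2R_*^2-2B_*-CR_*^{-2}\big)\|g\|^2\ge\Lambda^{17}\omega_0\|g\|^2.$$

Now choose $\chi_1(\rho)^2+\chi_2(\rho)^2=1$, with $\chi_1=1$ for $\rho\le R_*$ and $\chi_1=0$ for $\rho\ge2R_*$. Since $\rho=y$ on the cylinders, both cutoffs map inner functions to inner functions, and $\gamma_c\chi_1=\gamma_c$. For any inner function $g$, Eq. (4) yields

$$(a_{\omega_0}-E)(g)\ge(a_{\omega_0}-E-CR_*^{-2})(\chi_1g)\ge(a_\omega-E-\eta)(\chi_1g).$$

The last step uses $(\omega^2-\omega_0^2)R_*^2=O(\eta)$. Thus $\psi\mapsto\chi_1\psi_{\rm in}+\psi_{\rm out}$ maps a negative subspace of $a_{\omega_0}+\sum b_c-E$ injectively to one of $a_\omega+\sum b_c-E-\eta$. With Eq. (11), this proves Eq. (12).

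### 4.3. Counting formula

Let $u$ be the decaying solution in channel $c$ at energy $E$. Put $k_c=\sqrt{2B_c}$ and $\nu=(B_c+E)/2\omega$. Continued to $y=0$, this parabolic cylinder function obeys

$$\frac{u'(0)}{u(0)}=2\sqrt\omega\,\frac{\Gamma(\nu+\frac34)}{\Gamma(\nu+\frac14)}\tan\pi\big(\nu-\tfrac14\big).$$

The prefactor of the tangent is $k_c(1+O(\omega/B_c))$. Define a continuous phase by $\tan\vartheta=u'/k_cu$, on the branch with $\vartheta(0)=\pi(\nu-\frac14)+O(\omega/B_c)$. It satisfies

$$\vartheta'=-k_c-\frac{2E-\omega^2y^2}{k_c}\cos^2\vartheta.$$

Its value at $y_0$ is therefore

$$\vartheta_c=\frac{\pi(B_c+E)}{2\omega}-\frac\pi4-k_cy_0+O(\Lambda^{-2}). \tag{13}$$

The solution has $\lfloor\nu+\frac14\rfloor$ zeros on $(0,\infty)$, and $\vartheta$ decreases through each of them. So it has $\lfloor\vartheta_c/\pi+\frac12\rfloor$ zeros beyond $y_0$. By Sturm's theorem, this is the number of Dirichlet levels of $b_c$ below $E$.

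We avoid the discrete set of energies that are Dirichlet levels of a channel or of $a_{\omega_0}$. This costs an arbitrarily small increase of $\eta$. Every $\psi$ is then a unique sum of a function with $\psi_{\rm in}=0$ and a function whose $u_c$ are decaying solutions. Integration by parts shows that the two are orthogonal for the form defining $N'(E)$. Hence $N'(E)=F(E,\Theta)$, where $\Theta={\rm diag}(\vartheta_c)$ and

$$F(E,\Theta)=\sum_c\Big\lfloor\frac{\vartheta_c}\pi+\frac12\Big\rfloor+n_-\Big(a_{\omega_0}-E-\tfrac12\sum_ck_c\tan\vartheta_c\,|\gamma_c\,\cdot\,|^2\Big).$$

We now regard $E$ and $\Theta$ as independent variables. Then $F(E,\Theta+\pi)=F(E,\Theta)+M_*$. Moreover, $F$ is nondecreasing in $E$ and in every $\vartheta_c$. At a pole of the tangent, the first term gains one and the second loses at most one.

Let $\Theta_e$ denote the phases (13) at $E=e\omega$, without the error term. With $\delta=C\Lambda^{-2}$, Eq. (12) gives

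$$F(e\omega_0-\eta,\Theta_e-\delta)\le N(e\omega,\omega)\le F(e\omega_0+\eta,\Theta_e+\delta).$$

We may assume $|I|\omega_0\ge2\eta$, since the claimed bounds are trivial for shorter windows. Monotonicity in $E$ then gives, with $E_1=e_1\omega_0+\eta$,

$$\mathcal N(I,\omega)\ge F(E_1,\Theta_{e_2}-\delta)-F(E_1,\Theta_{e_1}+\delta). \tag{14}$$

The two phase arguments differ by $\pi|I|/2-2\delta$. If this exceeds $m\pi$, the right side is at least $mM_*$. Taking $\omega_0=\omega$ proves part (i).

For narrow windows we evaluate $F$ by a Dirichlet-to-Neumann decomposition, as in Ref. [22]. Split the inner functions into those with all $\gamma_cg=0$ and their orthogonal complement for $a_{\omega_0}-E_1$. On the complement, use the coordinates $\sqrt{k_c/2}\,\gamma_cg$. The index in $F(E_1,\Theta)$ becomes a constant plus $n_-(T-\tan\Theta)$. Here $T$ is a Hermitian $M_*\times M_*$ matrix that does not depend on $\omega$.

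Put $w=e^{2i\Theta}$ and $S=-(T-i)^{-1}(T+i)$. The matrix $S$ is unitary, and

$$T-\tan\Theta=(T-i)(1-Sw)(1+w)^{-1}.$$

For ${\rm Im}\,\Theta>0$, the eigenvalues of the left side lie in the lower half-plane. So its ${\rm Im\,Tr}\ln$ tends to $-\pi n_-(T-\tan\Theta)$ as $\Theta$ becomes real. Also ${\rm Im}\ln(1+e^{2i\vartheta})=\vartheta-\pi\lfloor\vartheta/\pi+\frac12\rfloor$. Away from the jumps of $F$, we obtain

$$F(E_1,\Theta)={\rm const}+\frac1\pi\sum_c\vartheta_c-\frac1\pi\,{\rm Im\,Tr}\ln(1-Sw). \tag{15}$$

This has the form of the counting formula for quantum graphs [23]. All unknown 4-body dynamics is contained in $S$ and in the constant, which cancels in Eq. (14).

### 4.4. Fluctuations

By Eq. (13), $w_c$ rotates with $1/\omega$ at the rate $\pi B_c$. These rates are positive and spread over many scales. This makes the last term of Eq. (15) small on average for every $S$. The estimate below uses the square-function method known from the theory of Bloch functions [24].

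**Lemma.** *Let $S$ be a matrix with $\|S\|<1$, let $\lambda_c\ge1$, and put $f(z)={\rm Tr}\ln(1-S\,{\rm diag}(e^{i\lambda_cz}))$. For $p\ge2$,*

$$\Big(\int_0^1|f(t)|^pdt\Big)^{2/p}\le C_p\mathcal V,\qquad\mathcal V=\sum_{c,d}\min\Big(\frac{\lambda_c}{\lambda_d},\frac{\lambda_d}{\lambda_c}\Big)^{1/p},$$

*where $C_p$ depends only on $p$.*

*Proof.* Write $z=t+iv$. Let $\|\cdot\|_{p,v}$ be the $L^p$ norm on the line ${\rm Im}\,z=v$, with the Poisson weight $P(t)=1/[\pi(1+t^2)]$.

The determinant of $1-Sw$ is affine in $w_c$ and has no zero for $|w_c|\le1$. It is therefore proportional to $1-\alpha_cw_c$, where $|\alpha_c|\le1$ and $\alpha_c$ depends analytically on the other entries of $w$. Hence

$$f'=-i\sum_c\lambda_c\frac{g_c}{1-g_c},$$

where $g_c=\alpha_cw_c$ is analytic in $z$ and $|g_c|\le e^{-\lambda_cv}$.

The function $(1-|g_c|^2)/|1-g_c|^2$ is harmonic. Its $P$-average at height $v$ equals its value at $i(1+v)$, which is less than 3. So $\|(1-g_c)^{-1}\|_{2,v}^2\le3/(1-e^{-\lambda_cv})$. Combining this with the pointwise bound $|1-g_c|\ge1-e^{-\lambda_cv}$ gives

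$$v\|f'\|_{p,v}\le C\sum_c(\lambda_cv)^{1/p}e^{-\lambda_cv/2}.$$

Squaring and integrating term by term yields

$$\int_0^\infty v\,\|f'\|_{p,v}^2\,dv\le C\mathcal V. \tag{16}$$

Green's formula for $|f|^p$, known as the Hardy–Stein identity [25], reads

$$\|f\|_{p,0}^p=|f(i)|^p+\frac{p^2}{2\pi}\iint_{v>0}|f|^{p-2}|f'|^2\ln\Big|\frac{z+i}{z-i}\Big|\,dt\,dv.$$

For $v\ge\frac12$, both $|f|$ and $|f'|$ are at most $Ce^{-v/4}\sum_ce^{-\lambda_c/8}\le Ce^{-v/4}\sqrt{\mathcal V}$. The $t$-integral of the logarithm is at most $2\pi$. So this region and $|f(i)|^p$ contribute at most $C\mathcal V^{p/2}$.

For $v\le\frac12$, the logarithm is at most $8\pi vP(t)$. Subharmonicity gives $\|f\|_{p,v}^p\le(1+v)\|f\|_{p,0}^p$. Hölder's inequality and Eq. (16) now imply

$$\|f\|_{p,0}^p\le C\mathcal V^{p/2}+C\mathcal V\,\|f\|_{p,0}^{p-2}.$$

The norm is finite because $\|S\|<1$. Hence $\|f\|_{p,0}^2\le C\mathcal V$. ∎

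To apply the lemma, parametrise the interval (10) by $1/\omega=1/\omega_0-\Delta+t\Delta$. Then $\lambda_c=\pi B_c\Delta$, and constant phases are absorbed in $S$. We replace $S$ by $rS$ and let $r\uparrow1$ at the end, using Fatou's lemma. The jumps of $F$ occur at isolated values of $t$ and can be ignored.

Channels with $\lambda_c<1$ have $B_c<\Lambda^{20}\omega_0$. Their number is $o(M)$ under (A) and $O(\ln M)$ under (B). We remove each by setting $w_c=0$. This changes ${\rm Im}\,f$ by $|\arg(1-\alpha_cw_c)|\le\pi/2$ and replaces $S$ by a submatrix.

Under (B), the remaining frequencies grow geometrically, with finitely many exceptions, so $\mathcal V=O(M)$. Under (A), fix $\varepsilon>0$. For each $c$, at most $C\varepsilon\Lambda+o(\Lambda)$ channels $d$ have $|\ln(B_d/B_c)|\le\varepsilon\Lambda$. Every other term of $\mathcal V$ is at most $e^{-\varepsilon\Lambda/p}$. Thus $\mathcal V=o(M^2)$.

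Equations (14) and (15) therefore give

$$\mathcal N(I,\omega)\ge\tfrac12|I|M-\mathcal R(\omega).$$

On the interval (10), the $L^p$ mean of $\mathcal R$ is $o(M)$ under (A) and $O(\sqrt M)$ under (B). Covering $[1/\Omega,2/\Omega]$ by such intervals proves (ii) and the first statement of (iii).

For the second statement, restrict $\tau$ to $[\tau_0,2\tau_0]$. The average over $\tau$ is $\langle\cdot\rangle_\Omega$ with $\Omega=B_n/\tau_0$, and $M=n+O(1)$. For a given window, the deficit exceeds $\frac12n^{1/2+\varepsilon}$ only on a set of $\tau$ of measure $O(n^{-p\varepsilon})$. There are $O(n^2)$ windows with endpoints in $\mathbb Z/n$, and they approximate every window from inside to within $2/n$. For $p\varepsilon>3$ the exceptional measures are summable in $n$. The Borel–Cantelli lemma, applied to countably many $\tau_0$, $K$ and $\varepsilon$, proves (iii).

### 4.5. Upper bound

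We now assume (B) and display any dependence on $K$. We will show

$$N(-K\omega,\omega)\ge\sum_{B_c>\omega}\frac{B_c-K\omega}{2\omega}-CM, \tag{17}$$

$$N(K\omega,\omega)\le\sum_{B_c>\omega}\frac{B_c+K\omega}{2\omega}+CM+C_K. \tag{18}$$

Both sums have $M+O(1)$ terms, so subtraction gives (iv) for $I=[-K,K)$. For a general $I$, subtract the lower bounds from Eq. (14) for the two complementary windows.

*Proof of Eq. (17).* Let $E=-K\omega$. Use the trial functions $\sum_iJ_i\psi^{(i)}$, where $\psi^{(i)}=\sum_{B_c>\omega}\Phi_c^{(i)}u_c/y$ contains untruncated trimers and $u_c\in C_c^\infty(0,\infty)$.

In cone $i$, drop the interactions with the spectator, at a cost $C/y^2$. Apply Eq. (4) to $\psi^{(i)}$ with the pair $J_i$, $(1-J_i^2)^{1/2}$. On the support of the second function we have $|x|\ge y/4$. By Eq. (5) and $E<0$, its contribution is at least $-C\int|\psi^{(i)}|^2/y^2$. Equation (7) bounds the term $\frac12\omega^2x^2$ by $C\omega$. So $q_\omega-E$ on the trial function is at most

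$$\sum_c\int_0^\infty\Big[\tfrac12|u_c'|^2+\Big(\frac C{y^2}+\tfrac12\omega^2y^2+C\omega-B_c-E\Big)|u_c|^2\Big]dy.$$

Each term is a radial oscillator with levels $(2n+C')\omega-B_c-E$, $n\ge0$. Counting the negative ones proves Eq. (17).

*Proof of Eq. (18).* Let $E=K\omega$. Using Eq. (4), split off the ball $R\le4$, which contributes $O(1)$ states. Apply the partition of Sec. 2.2 to the rest, taken to be supported in $R\ge2$. It suffices to add the negative indices of the cluster forms, each with an extra potential $-C/R^2$.

We use dyadic shells of radius about $2^j$ and put $\omega_j=4^{-j}$. Let $j_K$ be the first index with $\omega_j\le\omega$ and $\frac12\omega^24^j-E-C\omega_j\ge\omega$. In shell $j\le j_K$, the trap, the term $-E$ and the localisation errors together are at least $-c_j\omega_j$. Here $c_j\le C$ in the $O(M)$ shells with $\omega_j\ge E$. At most $C_K$ shells remain, and in them $c_j\le C_K$.

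In the pair cones, localise in shells of $R$ by Eq. (4). The region beyond shell $j_K$ is nonnegative. In shell $j$ we may add $\frac12\omega_j^2R^2$, at the price of increasing $c_j$ by a constant. The Hamiltonian then separates into three trapped pairs or oscillators of frequency $\omega_j$. By Sec. 2.1, its negative index is bounded in terms of $c_j$. These cones contribute at most $CM+C_K$.

In the atom–trimer cones, consider $g=J_i\psi$ in the shells $2^j\le y<2^{j+1}$. Split it as $g=Q_{\omega_j}g+g_j$, keeping the projector $Q_{\omega_{j_K}}$ for all $j\ge j_K$. Within each shell, this splitting commutes with the cluster form. For $j\ge j_K$ the form of $g_j$ is nonnegative.

For $j<j_K$, the support of $g$ and Eq. (7) give $\|xg_j\|\le C2^j\|g\|$ at each $y$. We may thus add $\frac12\omega_j^2\|xg_j\|^2$ after enlarging the constant in $-C/y^2$; we define $j_K$ with this larger constant. Dropping continuity of $g_j$ between shells can only raise the index. By Eq. (8), the number of 3-body states that can contribute is bounded in terms of $c_j$. Each gives at most four channels, with a similarly bounded number of radial Neumann modes. So the $g_j$ also contribute at most $CM+C_K$.

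It remains to count the trimer components. Channel $c$ starts at some $y_c\ge B_c^{-1/2}$, with a free boundary condition. Its potential is at least $\frac12\omega^2y^2-B_c-E-C/y^2$. Cut it at $y=\beta$, and put $k=\sqrt{2(B_c+E)}$.

On $(y_c,\beta)$, if this interval is nonempty, the phase equation bounds the number of negative levels by

$$\frac1\pi\int_{y_c}^\beta\Big(k+\frac{2C}{ky^2}\Big)dy+2\le\frac{k\beta}\pi+C'.$$

On the rest of the channel, $C/y^2\le C\omega$. Compare with the half-line oscillator at energy $B_c+E+C\omega$, taking $C\ge1$. That oscillator has at least $k\beta/\pi-1$ Dirichlet levels on $(0,\beta)$, and a change of boundary condition at one point alters a count by at most one. Channel $c$ therefore contributes at most $(B_c+E)/2\omega+C$.

The channels with $\omega_{j_K}<B_c\le\omega$ contribute at most $C_K$ in total. This proves Eq. (18) and completes the proof of the theorem. ∎

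### 4.6. More than four bosons

Under (A), the divergence persists for every $A\ge5$. For each fixed $e$, at least $(1-o(1))M$ bosonic $0^+$ levels lie within $C_A\omega$ of $E=e\omega$.

To see this, take a truncated symmetric $0^+$ trimer with $B_n>B_*$, setting $\omega_0=\omega$. For the Jacobi vectors $s_k$ with $3\le k\le A-2$, take smooth radial bumps in $1\le|s_k|/(100^k\beta)\le2$. For $y=|s_{A-1}|$, take

$$\frac1y\,\zeta\Big(\frac{\omega y}{\sqrt{B_n}}\Big)\exp\Big(i\int_0^y\sqrt{2(B_n+E)-\omega^2t^2}\,dt\Big),\qquad\zeta\in C_c^\infty(\tfrac12,1).$$

Direct differentiation shows that each factor solves its equation up to $O(\omega)$ in relative norm, at the energies $-B_n$, $0$ and $B_n+E$ respectively. Interactions with the spectators are $O(\beta^{-\sigma})$. Products with different $n$ are orthogonal, and so are their leading errors. Different orderings of the spectators have disjoint supports, so symmetrisation causes no cancellation. Thus $\|(H_A-E)\psi\|\le C_A\omega\|\psi\|$ on a space of dimension $M(B_*)$, and the claim follows from the spectral theorem.

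## 5. Summary and Conclusions

We have shown that trapped 4-body systems with the Efimov effect have no discrete zero-range spectrum. For three atoms, the deep states that appear as the regulator is removed lie outside the domain of the effective theory. For four atoms they produce levels inside it, with the density (2). This also shows how discrete scaling enters a wide trap: multiplying $\beta$ by $e^{\pi/s_0}\approx22.7$ adds, on average, one level per $2\hbar\omega$.

There is no conflict with the numerical levels of Refs. [11,13,15]. The growth is logarithmic, and the deeper trimers were outside those model spaces or were removed by a repulsion. Those levels cannot, however, be the complete low-energy spectrum of the zero-range limit studied here.

The divergence and the closing of all gaps in measure require only Sobolev's counting law. The rate, the almost-everywhere statement and the upper bound also use 3-body universality. Our proofs concern finite-range potentials, and we have not treated the oscillator cutoff itself. It also remains open whether the constant $C$ in part (iv) can be replaced by $o(1)$ for typical frequencies, which would make Eq. (2) an equality in every narrow window.
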